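\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathbb W}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\h}{\mathfrak h}
\newcommand{\CP}{\mathcal P}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\KGro}{\mathsf K_0[\mathsf{Var}_k]}
\newcommand{\KChow}{\mathsf K_0(\mathsf{Chow}_{\Q})}
\DeclareMathOperator{\tr}{tr}

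\title{Twisted cubics on cubic surfaces and invariants of the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Popov's theorem on the $S$-$Z(S)$ relation, the unique motivic relation of degree $4$ between the symmetric powers of a smooth cubic surface and its $72$ families of twisted cubics. The degrees of the invariants of the Weyl group of type $E_6$ show that a relation exists. Counting subsets of an eight-element set gives its coefficients, and the same set gives its uniqueness. The proof needs no character table, no list of the conjugacy classes of the Weyl group and no computer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Galois action on the Picard group of a smooth cubic surface controls both its rational curves of low degree and the motives of its symmetric powers. This leads to identities between the two. We consider the identity for twisted cubics.

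Throughout, $S$ is a smooth cubic surface over a field $k$. As in the motivic part of \cite{Pop18}, the characteristic of $k$ is zero. We write $S^{(n)}$ for the $n$-th symmetric power of $S$, $S^{[n]}$ for its Hilbert scheme of $n$ points, and $\LL$ for the Lefschetz class.

\subsection{Lines and twisted cubics}
Let $F(S)$ be the scheme of lines on $S$. A special case of the $Y$-$F(Y)$ relation of Galkin and Shinder \cite{GS14} is the equality
\[ [S^{(2)}]=(1+\LL^2)[S]+\LL^2[F(S)] \]
in the Grothendieck ring of varieties $\KGro$. The twisted cubics on $S_{\bar k}$ move in $72$ nets. These nets are the geometric points of a finite $k$-scheme $Z(S)$, called the \emph{LLSvS variety} after \cite{LLSvS}. Popov \cite{Pop18} looked for a similar equality between $Z(S)$ and quadruples of points on $S$. One of his motivations was the conjecture of Cassels and Swinnerton-Dyer, on which see now \cite{AS26}.

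\subsection{Beautiful formulae}
For variables indexed by $n=1,\dots,4$ we always give the $n$-th variable \emph{weight} $n$. The symbol $\LL$ has weight $0$. The weight of a polynomial is the largest weight of its monomials.

\begin{definition}[\cite{Pop18}]\label{def:formula}
A \emph{formula of degree at most $4$ with $Z(S)$} is a formal expression
\[ a(\LL)[Z(S)]+Q\bigl(\LL,[S],[S^{(2)}],[S^{(3)}],[S^{(4)}]\bigr), \]
where $a$ and $Q$ are integer polynomials and $Q$ has weight at most $4$. It \emph{holds} in a ring if its value there is zero for every $S$. A formula holding in $\KGro$ is called \emph{beautiful}.
\end{definition}

In \cite{Pop18} a beautiful formula must also hold in large positive characteristic; we will not need this. For the shape of the coefficient of $[Z(S)]$ see Remark~\ref{rk:linear}.

Popov found all formulae that hold in the Grothendieck ring $\KChow$ of rational Chow motives. He reduces the problem to representations of the Weyl group $\W$ of type $E_6$. He then computes the permutation character on the $72$ roots with \texttt{SageMath}, decomposes every monomial of weight at most $4$ by means of the $25\times25$ character table and its power maps, and solves the resulting linear system. We know of no other proof in the literature.

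\begin{question}
Can one see that a formula exists, and find it, without computing the characters of $\W$?
\end{question}

\subsection{Results}
We answer this question by proving Popov's theorem in full.

\begin{theorem}[Popov]\label{thm:main}
The following $S$-$Z(S)$ relation holds in $\KChow$:
\begin{equation}\label{eq:sym}
\begin{split}
\LL^4[Z(S)]={}&[S^{(4)}]-(1-\LL+\LL^2)[S^{(3)}]-\LL[S][S^{(2)}]+(\LL+\LL^2+\LL^3)[S^2]\\
&-2\LL^2[S^{(2)}]-(\LL-\LL^2+\LL^3-\LL^4+\LL^5)[S]+(\LL^2+\LL^4+\LL^6).
\end{split}
\end{equation}
Every formula of degree at most $4$ with $Z(S)$ that holds in $\KChow$, and in particular every beautiful one, is obtained by multiplying \eqref{eq:sym} by an element of $\Z[\LL]$. Written with Hilbert schemes, the relation becomes
\begin{equation}\label{eq:hilb}
\begin{split}
\LL^4[Z(S)]={}&[S^{[4]}]-(1-\LL+\LL^2)[S^{[3]}]-2\LL[S][S^{[2]}]+(2\LL+\LL^2+2\LL^3)[S^2]\\
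&-3\LL^2[S^{[2]}]-(\LL-2\LL^2-2\LL^4+\LL^5)[S]+(\LL^2+\LL^4+\LL^6).
\end{split}
\end{equation}
\end{theorem}

The new step is in Section~\ref{sec:inv}. The number of roots fixed by $w\in\W$ is a sum over all roots $\alpha$ of a quartic polynomial in $(\alpha,w\alpha)$. Such a sum is governed by the invariants of $\W$ of degree at most $8$. There are so few of these that the sum has to be \emph{some} polynomial of weight at most $4$ in the traces of $w,\dots,w^4$. It is then enough to identify this polynomial on a subgroup. In Section~\ref{sec:six} we do so on $\Sg_6\times\Sg_2$, where the relation comes down to the bijection between $4$-subsets and $2$-subsets of a set of six. The lemma that allows us to restrict to this subgroup also gives uniqueness. In Section~\ref{sec:mot} we translate the result into motives.

Several ingredients are borrowed. The passage from motives to characters is Popov's, and we reprove it in Section~\ref{sec:mot}. He also uses the bijection just mentioned, in his treatment of nodal cubic surfaces. Counting vectors by moments of inner products is a standard method for spherical designs, of which the $27$ lines give a classical example \cite{DGS77}. Lemma~\ref{lem:inv} is part of the classical description of the invariants of $\W$, see \cite{Cox51,Fr51}; we include a proof. The functions $c_n$ below are, up to a shift, Frame's virtual cycle numbers \cite{Fr51}, used for cubic surfaces also in \cite{Das20}.

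\section{Preliminaries}
Sections~\ref{sec:motives} and~\ref{sec:lines} state the published results that we use. Section~\ref{sec:class} fixes notation for functions on $\W$.

\subsection{Chow motives}\label{sec:motives}
There is a ring homomorphism $\KGro\to\KChow$ taking the class of a smooth projective variety $Y$ to $[\h(Y)]$, \cite{GS96}. It takes $[Y^{(n)}]$ to $[\Sym^n\h(Y)]$, \cite{BN98}. Artin motives form a tensor category equivalent to that of finite-dimensional rational representations of $\Gal_k$ with open kernel. The motive $\LL$ is invertible, and $\Sym^n(M\otimes\LL)\cong\Sym^n(M)\otimes\LL^n$; see \cite{Sch94} for these generalities.

Put $N=\mathsf{Pic}(S_{\bar k})$ and $V=N\otimes\Q$. Since $S$ is geometrically rational, the decomposition of \cite[\S7.2]{KMP07} reads
\begin{equation}\label{eq:motive}
\h(S)\cong\Q\oplus(V\otimes\LL)\oplus\LL^2 .
\end{equation}
G\"ottsche's formula (\cite{Go01}; see \cite[\S5]{LL18} for non-closed fields) states that
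\begin{equation}\label{eq:go}
\sum_{n\geqslant0}[S^{[n]}]T^n=\prod_{i\geqslant1}\ \sum_{n\geqslant0}[S^{(n)}]\,\LL^{(i-1)n}T^{in}.
\end{equation}

\subsection{The 27 lines and the 72 roots}\label{sec:lines}
We follow \cite[Chapter IV]{Ma74}. The lattice $N$ has an orthogonal basis $E_0,\dots,E_6$ with $E_0^2=1$ and $E_i^2=-1$ for $i>0$. The canonical class is $K=-3E_0+E_1+\dots+E_6$. Let $U=K^\perp\otimes\R$, with the positive definite form $(x,y)=-x\cdot y$. The vectors $\alpha\in K^\perp$ with $(\alpha,\alpha)=2$ form a root system $R$ of type $E_6$. With $\alpha_0=2E_0-E_1-\dots-E_6$, they are
\begin{equation}\label{eq:roots}
E_i-E_j,\qquad \pm(E_0-E_i-E_j-E_l),\qquad \pm\alpha_0,
\end{equation}
where $i,j,l\in\{1,\dots,6\}$ are distinct. The roots orthogonal to $\alpha_0$ are exactly the $E_i-E_j$.

The Galois group acts on $N$ through the Weyl group $\W$ of $R$, which fixes $K$. The map $\alpha\mapsto|\alpha-K|$ identifies $R$ with $Z(S)(\bar k)$ as a Galois set, \cite[Theorem~2.1]{LLSvS}. There are surfaces for which $\Gal_k\to\W$ is onto: the generic cubic surface is one \cite{Har79}, and \cite{EJ09} has examples over $\Q$.

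Let $\Lambda\subset U$ be the set of vectors $\lambda=\ell+K/3$, where $\ell$ runs over the classes of the $27$ lines. It is $\W$-stable and spans $U$. From $(\lambda,\lambda')=\frac13-\ell\cdot\ell'$ we get
\begin{equation}\label{eq:angles}
(\lambda,\lambda)=\tfrac43,\qquad (\lambda,\lambda')\in\{\tfrac13,-\tfrac23\}\quad\text{for }\lambda\ne\lambda'.
\end{equation}
For a root $\alpha$, the integer $(\lambda,\alpha)$ lies in $\{0,\pm1\}$ by the Cauchy--Schwarz inequality.

Finally, the algebra $(\Sym\,U)^{\W}$ is freely generated by homogeneous elements of degrees
\begin{equation}\label{eq:degrees}
2,\ 5,\ 6,\ 8,\ 9,\ 12,
\end{equation}
see \cite{Cox51} or \cite[\S\S3.5, 3.7]{Hum90}.

\subsection{Class functions}\label{sec:class}
For $w\in\W$ put
\[ z(w)=\#\{\alpha\in R\mid w\alpha=\alpha\},\qquad v_n(w)=\tr(w\,|\,\Sym^nV),\qquad p_n(w)=\tr(w^n\,|\,U). \]
Note that $p_0=6$ and $p_{-n}=p_n$. Define functions $c_n$, $n\geqslant1$, by $p_n+2=\sum_{d\mid n}d\,c_d$. If $w$ acts on $U\oplus\R^2$ by permuting a basis, then $c_n(w)$ is the number of $n$-cycles of this permutation.

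Let $\CP_d$ be the space of functions on $\W$ given by real polynomials of weight at most $d$ in $p_1,\dots,p_4$. We have
\[ \sum_{n\geqslant0} v_nT^n=(1-T)^{-1}\exp\sum_{n\geqslant1}p_nT^n/n . \]
So the three families $(p_n)$, $(v_n)$, $(c_n)$ are related by invertible triangular substitutions which do not raise the weight, and any of them can be used to describe $\CP_d$.

\section{When $w$ is arbitrary. Existence from invariant theory}\label{sec:inv}
In this section we show that $z\in\CP_4$. We view elements of $\Sym^nU$ both as polynomial functions on $U$ and as symmetric tensors in $U^{\otimes n}$. For an orthonormal basis $e_1,\dots,e_6$ of $U$ put
\[ q=\sum_i e_i^2,\qquad J_n=\sum_{\lambda\in\Lambda}\lambda^n . \]

\begin{lemma}\label{lem:inv}
The invariants of $\W$ of degrees $2$, $4$, $6$ and $8$ are spanned respectively by
\[ q;\qquad q^2;\qquad q^3,\ J_6;\qquad q^4,\ qJ_6,\ J_8 . \]
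\end{lemma}
\begin{proof}
By \eqref{eq:degrees} these spaces have dimensions $1,1,2,3$. So it suffices to show that $q$ divides neither $J_6$ nor $J_8$. For each of them we give an isotropic vector $x\in U\otimes\C$ at which it does not vanish.

For $J_8$ take $x=\alpha+\sqrt{-1}\,\beta$, where $\alpha,\beta$ are orthogonal roots. Then $(\lambda,x)^8\in\{0,1,16\}$. For $J_6$ take $x=\alpha-e^{2\pi\sqrt{-1}/3}\beta$, where $\alpha,\beta$ are roots with $(\alpha,\beta)=-1$. As $\alpha+\beta$ is a root, the numbers $(\lambda,\alpha)$, $(\lambda,\beta)$ and their sum all lie in $\{0,\pm1\}$, and so $(\lambda,x)^6\in\{0,1\}$. In both cases the summands are nonnegative, and they are not all zero because $\Lambda$ spans $U$.
\end{proof}

\begin{proposition}\label{prop:exist}
The function $z$ lies in $\CP_4$.
\end{proposition}
\begin{proof}
For a root $\alpha$ the number $(\alpha,w\alpha)$ lies in $\{0,\pm1,\pm2\}$, and it equals $2$ exactly when $w\alpha=\alpha$. Hence
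\begin{equation}\label{eq:binom}
z(w)=\sum_{\alpha\in R}\binom{(\alpha,w\alpha)+2}{4}.
\end{equation}
For $g_1,\dots,g_m\in\W$ define a linear form $I\mapsto I\langle g_1,\dots,g_m\rangle$ on $U^{\otimes2m}$ by
\[ x_1\otimes y_1\otimes\dots\otimes x_m\otimes y_m\ \longmapsto\ (x_1,g_1y_1)\cdots(x_m,g_my_m). \]
Then $\sum_\alpha(\alpha,w\alpha)^m=I\langle w,\dots,w\rangle$ for the invariant $I=\sum_\alpha\alpha^{2m}$. By \eqref{eq:binom}, it remains to prove that $w\mapsto I\langle w,\dots,w\rangle$ lies in $\CP_4$ for each invariant $I$ listed in Lemma~\ref{lem:inv}.

(1) \emph{The powers of $q$.} The tensor $q^m$ is the average of the tensors obtained from $q^{\otimes m}$ by permuting the $2m$ factors. On each of them our linear form is a complete contraction of the orthogonal matrices $g_i$. It is therefore a product of traces of words in the $g_i^{\pm1}$, with every index $i$ occurring once in total. For instance,
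\[ 3q^2\langle g_1,g_2\rangle=\tr g_1\tr g_2+\tr(g_1g_2)+\tr(g_1g_2^{-1}). \]
Consequently, for positive integers $n_i$ with sum $d\leqslant4$,
\begin{equation}\label{eq:wick}
q^m\langle w^{n_1},\dots,w^{n_m}\rangle\in\CP_d .
\end{equation}

(2) \emph{The invariants $J_6$ and $J_8$.} Write $a=(\lambda,w\lambda)$ and $b=(\lambda,w^2\lambda)$, and let all sums run over $\lambda\in\Lambda$. By Lemma~\ref{lem:inv}, $J_2$ and $J_4$ are multiples of $q$ and $q^2$. So \eqref{eq:wick} gives
\[ \sum a,\ \ \sum a^2,\ \ \sum b\ \in\CP_2,\qquad \sum ab\in\CP_3 . \]
By \eqref{eq:angles}, either $a\in\{\frac13,-\frac23\}$, or $w\lambda=\lambda$ and $a=b=\frac43$. In all cases
\[ (a-\tfrac13)(a+\tfrac23)(a-\tfrac43)=0,\qquad (a-\tfrac13)(a+\tfrac23)(b-\tfrac43)=0 . \]
The first equation reduces every power of $a$ to a combination of $1,a,a^2$. Hence $J_{2m}\langle w,\dots,w\rangle=\sum a^m\in\CP_2$ for all $m$. The second equation shows that $\sum a^2b\in\CP_3$.

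(3) \emph{The invariant $qJ_6$.} The tensor $q\lambda^6$ is the average of the tensors having $q$ in two of the eight positions and $\lambda$ in the others. If $q$ occupies the positions $x_i,y_i$, the form $\langle w,w,w,w\rangle$ takes the value $p_1a^3$. Let $i\neq j$. If $q$ occupies $x_i,x_j$ or $y_i,y_j$, the value is $(\lambda,\lambda)a^2=\frac43a^2$. If it occupies $x_i,y_j$, the value is $(w\lambda,w^{-1}\lambda)a^2=a^2b$. By (2), each of the three values sums over $\Lambda$ to an element of $\CP_3$.
\end{proof}

\section{When $w$ preserves a double-six. Coefficients from counting}\label{sec:six}
In this section we find the polynomial of Proposition~\ref{prop:exist}. Let $\Sg_6\subset\W$ permute $E_1,\dots,E_6$, let $r$ be the reflection in $\alpha_0$, and put $H=\Sg_6\times\langle r\rangle$. This is the stabilizer of a double-six. It acts on the eight-element set
\[ X=\{1,\dots,6\}\sqcup\{\alpha_0,-\alpha_0\}, \]
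each factor permuting its own part. The space $U$ is the sum of $\R\alpha_0$ and the span of the $E_i-E_j$. These are the sign representation of $\langle r\rangle$ and the standard representation of $\Sg_6$. Thus $U\oplus\R^2\cong\R^X$, and for $w\in H$ the number $c_n(w)$ counts the $n$-cycles of $w$ on $X$. Every cycle type with a $2$-cycle or with at least two fixed points occurs in $H$.

\begin{lemma}\label{lem:indep}
A real polynomial $G$ of weight at most $4$ in $c_1,\dots,c_4$ which vanishes on $H$ is the zero polynomial. The same is true for $v_1,\dots,v_4$.
\end{lemma}
\begin{proof}
By Section~\ref{sec:class} the two statements are equivalent. Write
\[ G=G_0(c_1,c_2)+(\beta+\gamma c_1)c_3+\delta c_4 . \]
The cycle types $1^{8-2j}2^j$, $0\leqslant j\leqslant4$, give five zeros of $G_0$ on the line $c_1+2c_2=8$. As $G_0$ has degree at most $4$, it vanishes on this line. So $G_0=(c_1+2c_2-8)G_1$, where $G_1$ has weight at most $2$. The types $1^35^1$ and $1^26^1$ force
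\[ G_1=\mu(c_1-2)(c_1-3)+\nu c_2 . \]
The types $1^12^15^1$ and $2^16^1$ give $2\mu+\nu=6\mu+\nu=0$, so $G_0=0$. Now the types $1^53^1$ and $1^32^13^1$ give $\beta=\gamma=0$, and the type $1^44^1$ gives $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:count}
On $H$ we have
\begin{equation}\label{eq:char}
z=v_4+v_3-(v_1+3)(v_2-1)+v_1^2-1 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $w\in H$, and let $B_n$ be the number of $w$-stable $n$-element subsets of $X$. The number of $w$-stable multisets of size $n$ is the trace on $\Sym^n(V\oplus\Q)$, namely $M_n=1+v_1+\dots+v_n$. A multiset is uniquely the sum of a set and twice a multiset. Therefore
\[ M_1=c_1,\qquad M_2=B_2+M_1,\qquad M_4=B_4+B_2M_1+M_2 . \]
This means that $v_1=c_1-1$, $v_2=B_2$ and $v_4+v_3=B_4+c_1B_2$. Since $B_2=\binom{c_1}2+c_2$, the right-hand side of \eqref{eq:char} equals
\[ B_4-2B_2+c_1(c_1-1)+2=B_4-2c_2+2 . \]

Write $w=\sigma$ or $w=\sigma r$ with $\sigma\in\Sg_6$. Put $\varepsilon=1$ in the first case and $\varepsilon=0$ in the second. Let $A_n$ be the number of $\sigma$-stable $n$-element subsets of $\{1,\dots,6\}$. Then
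\[ B_4=A_4+2\varepsilon A_3+A_2,\qquad c_2=A_2-\binom{A_1}{2}+1-\varepsilon . \]
Taking complements gives $A_4=A_2$, and so
\[ B_4-2c_2+2=A_1(A_1-1)+\varepsilon(2A_3+2). \]
This is the number of fixed roots in the list \eqref{eq:roots}. Indeed, $\sigma$ fixes $A_1(A_1-1)$, $2A_3$ and $2$ roots of the three kinds. The element $\sigma r$ negates $\alpha_0$, so it can fix only roots of the first kind, and on those it acts as $\sigma$.
\end{proof}

\begin{corollary}\label{cor:char}
The equality \eqref{eq:char} holds on all of $\W$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:exist} the difference of the two sides lies in $\CP_4$. It vanishes on $H$ by Lemma~\ref{lem:count}, so it is zero by Lemma~\ref{lem:indep}.
\end{proof}

\section{When $\LL$ is invertible. From characters to motives}\label{sec:mot}
In this section we deduce Theorem~\ref{thm:main} by a change of variables. Let $\Rep(\W)$ be the ring of virtual rational representations of $\W$, which we identify with their characters. For each $S$, the map $\Gal_k\to\W$ turns representations of $\W$ into Artin motives and so defines a ring homomorphism
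\[ \rho_S\colon\Rep(\W)[\LL^{\pm1}]\to\KChow,\qquad \rho_S(z)=[Z(S)] . \]
Put $t=\LL+\LL^{-1}$, and define $s_n\in\Rep(\W)[\LL^{\pm1}]$ by $s_{-1}=0$, $s_0=1$ and
\begin{equation}\label{eq:subst}
v_n=s_n-ts_{n-1}+s_{n-2}\qquad(n\geqslant1).
\end{equation}

\begin{lemma}\label{lem:rho}
We have $\rho_S(s_n)=\LL^{-n}[S^{(n)}]$. If $\Gal_k\to\W$ is onto, then $\rho_S$ is injective.
\end{lemma}
\begin{proof}
By \eqref{eq:motive}, $\h(S)\otimes\LL^{-1}\cong\LL^{-1}\oplus V\oplus\LL$. Taking symmetric powers gives
\[ (1-\LL^{-1}T)(1-\LL T)\sum_n\LL^{-n}[S^{(n)}]T^n=\sum_n\rho_S(v_n)T^n, \]
which is the recursion \eqref{eq:subst}. For $g\in\Gal_k$ and $i\in\Z$, the trace of $g$ on the \'etale cohomology $H^{2i}(M_{\bar k},\Q_\ell(i))$ is additive in the motive $M$, so it is defined on $\KChow$. Its value on $\rho_S(\sum_j\chi_j\LL^j)$ is $\chi_i(g)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
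(1) \emph{The relation.} By \eqref{eq:subst},
\[ v_1=s_1-t,\qquad v_2-1=s_2-ts_1,\qquad v_4+v_3=s_4-(t-1)(s_3+s_2)+s_1 . \]
So Corollary~\ref{cor:char} becomes
\begin{equation}\label{eq:s}
z=s_4-(t-1)s_3-(s_1+2)s_2+(t+1)s_1^2-(t^2-t-1)s_1+t^2-1 .
\end{equation}
Applying $\rho_S$ and multiplying by $\LL^4$ gives \eqref{eq:sym}.

(2) \emph{Uniqueness.} Let $\Phi$ be the right-hand side of \eqref{eq:sym}, viewed as a formal polynomial. Suppose that a formula $a[Z(S)]+Q$ holds in $\KChow$; by Section~\ref{sec:motives} every beautiful formula does. By (1), the polynomial $D=a\Phi+\LL^4Q$, of weight at most $4$, vanishes for every $S$. Choose $S$ with $\Gal_k\to\W$ onto. Lemma~\ref{lem:rho} then gives
\[ D(\LL,\LL s_1,\dots,\LL^4s_4)=0\quad\text{in }\Rep(\W)[\LL^{\pm1}] . \]
The substitution \eqref{eq:subst} is invertible over $\Z[\LL^{\pm1}]$ and does not raise the weight. It rewrites the left-hand side as $\sum_jD_j(v_1,\dots,v_4)\LL^j$, where each $D_j$ has weight at most $4$ and vanishes on $\W$. By Lemma~\ref{lem:indep} every $D_j$ is the zero polynomial, and hence so is $D$.

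Let $m\in\Z[\LL]$ be the coefficient of $[S^{(4)}]$ in $Q$. The coefficient of $[S^{(4)}]$ in $D$ is $a+\LL^4m$. Thus $a=-\LL^4m$ and $Q=m\Phi$, and the given formula is $m\,(\Phi-\LL^4[Z(S)])$.

(3) \emph{Hilbert schemes.} Put $h_n=\LL^{-n}[S^{[n]}]$ and omit $\rho_S$ from the notation. By \eqref{eq:go},
\[ s_2=h_2-s_1,\qquad s_3=h_3-s_1^2-s_1,\qquad s_4=h_4-(s_1+1)h_2 . \]
This turns \eqref{eq:s} into
\[ z=h_4-(t-1)h_3-(2s_1+3)h_2+(2t+1)s_1^2-(t^2-2t-2)s_1+t^2-1 , \]
and multiplication by $\LL^4$ gives \eqref{eq:hilb}.
\end{proof}

\begin{remark}\label{rk:linear}
In \cite{Pop18} a formula is required to be linear in $[Z(S)]$, and the proof there takes the coefficient of $[Z(S)]$ to be a polynomial in $\LL$. Definition~\ref{def:formula} makes this explicit. Uniqueness would fail if the coefficient could involve the $[S^{(n)}]$. Indeed, $\Sg_6$ is the stabilizer of a root, so $z$ vanishes outside the conjugates of $\Sg_6$. This group has $11$ conjugacy classes, whereas $\dim\CP_4=12$ by Lemma~\ref{lem:indep}. Hence $zG=0$ for some nonzero $G\in\CP_4$, which can be taken with integer coefficients in the $v_n$.
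\end{remark}

\end{document}
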